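\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\one}{\mathbf 1}
\newcommand{\bc}{\mathbf c}
\newcommand{\eps}{\varepsilon}
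\newcommand{\hs}{\widehat\sigma}
\newcommand{\ha}{\widehat a}
\newcommand{\step}[1]{\smallskip\noindent{\bf #1.}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Second order backward SDE with random terminal time:\\ monotone generators and sharp integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove wellposedness of second order backward SDEs up to an arbitrary, possibly infinite, stopping time. The generator is monotone in $y$, with no restriction on its growth, and the data are only uniformly integrable, with the critical exponential weight. The minimality condition is the original one of Soner, Touzi \& Zhang. Existence uses an equicontinuity condition in $y$, which cannot be removed. We also settle the endpoints of the a priori estimates. There is no loss of integrability in the weak and Choquet norms, whereas the loss in the usual norms is unavoidable. In particular, Doob's $L^q$ inequality fails for the $G$-expectation.
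\end{abstract}

\section{Introduction}

Let $X$ be a continuous local martingale and $\tau$ a stopping time. An integrable random variable $\xi$ known at time $\tau$ is the terminal value of a martingale, which splits into a stochastic integral against $X$ and an orthogonal part. The backward SDEs (BSDEs) of Pardoux \& Peng \cite{PP} add a nonlinear drift to this representation. Peng \cite{Pe91} and Darling \& Pardoux \cite{DP} treated random horizons, which correspond to semilinear elliptic equations. Under a single measure, Lipschitz continuity of the drift in $y$ can be replaced by continuity and monotonicity, see \cite{BDHPS,LZF}.

The second order equations (2BSDEs) of Soner, Touzi \& Zhang \cite{STZ12}, see also Possama\"i, Tan \& Zhou \cite{PTZ}, correspond to fully nonlinear equations. One asks that $Y_\tau=\xi$ and
\[
 dY_t=-F_t(Y_t,Z_t,\hs_t)\,dt+Z_t\cdot dX_t-dK^\P_t,\qquad t\le\tau,
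\]
under every $\P$ in a non-dominated family, where the nondecreasing processes $K^\P$ satisfy a minimality condition. The random horizon theory is due to Lin, Ren, Touzi \& Yang \cite{LRTY}. Their main result, \cite[Theorem 3.14]{LRTY}, concerns a generator which is Lipschitz in $(y,z)$ and monotone with constant $\mu$, and a horizon which is finite uniformly over the family. The data must have a moment of order $q>1$ with an exponential weight $\rho>-\mu$, and must keep this property after every shift of the path. The solution is estimated with any smaller exponent $p<q$ and any smaller weight $\eta<\rho$.

Some of these hypotheses have been relaxed separately. On a finite horizon, monotone generators were studied by Possama\"i \cite{Po} under uniform continuity and linear growth, and by O, Kim \& Pak \cite{OKP} under an extended monotonicity condition; see also \cite{LZ} for $G$-BSDEs. Popier \& Zhou \cite{PZ} allow polynomial growth at the price of higher moments, and leave weaker growth and integrability conditions open. Ren, Touzi \& Yang \cite{RTY} allow uniformly integrable data, for a Lipschitz generator and a finite horizon. Both \cite{PZ} and \cite{RTY} change the minimality condition to one which involves auxiliary BSDEs. Recently, Possama\"i, Rodrigues \& Saplaouras \cite{PRS1,PRS2} have treated jumps and unbounded horizons, for generators of Lipschitz type and square integrable data.

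Our main contribution is a wellposedness theorem in the framework of \cite{LRTY} which removes these restrictions together and keeps the minimality condition of \cite{STZ12}. The stopping time is arbitrary, the growth in $y$ is arbitrary, the endpoints $q=1$ and $\rho=-\mu$ are allowed, and nothing is assumed on the shifted data. There is always a smallest supersolution, and it is the only possible solution. It is a solution when the generator is equicontinuous in $y$, in a weak sense, over the family of measures. Without this condition, even a bounded generator may admit no solution.

We next ask whether the estimates of \cite{LRTY} hold for $p=q$ or $\eta=\rho$. Both answers are negative. The counterexample for $p=q$ has zero generator, and shows that Doob's $L^q$ inequality fails for the $G$-expectation of Peng \cite{Pe19}. Thus the loss of exponent in the maximal inequalities of Song \cite{So} and Soner, Touzi \& Zhang \cite{STZ11} is necessary; see \cite{HY,Pa} for other work on such inequalities. The loss disappears in the weak and Choquet norms of the underlying capacity.

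We start from the value function of \cite{STZ13,PTZ,LRTY}, and the uniform integrability class comes from \cite{RTY}. The rest of the construction uses neither reflected BSDEs nor a nonlinear downcrossing inequality. They are replaced by a stability lemma in the spirit of Peng's monotonic limit theorem \cite{Pe99}, proved by a probabilistic version of the truncation argument of Boccardo \& Murat \cite{BM}. Minimality is obtained by re-optimizing the measure at suitable stopping times. We do not treat jumps or random Lipschitz coefficients. As in \cite{LRTY}, we do not aggregate the processes $K^\P$, see \cite{Nu12}.

Section \ref{s:pre} fixes the notation and Section \ref{s:main} states the results. Section \ref{s:bsde} deals with a single measure. Uniqueness and existence for the 2BSDE are proved in Sections \ref{s:uniq} and \ref{s:exist}, and Section \ref{s:est} contains the estimates and the counterexamples.

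\section{Preliminaries}\label{s:pre}

\subsection{Canonical space}

Let $\Omega$ be the space of continuous paths from $\R_+$ to $\R^d$ started at the origin, with canonical process $X$, raw filtration $\F=(\cF_t)$ and right limit $\F^+$. Stochastic calculus under a measure $\P$ takes place in the augmentation $\F^{+,\P}$. We write $\cT$ for the set of bounded $\F^+$-stopping times, and $\E^\P_\theta$ for the conditional expectation given $\cF^+_\theta$.

Let $\cP_{loc}$ be the set of measures under which $X$ is a local martingale with absolutely continuous quadratic variation. The density $\ha$ of $\langle X\rangle$ is defined pathwise, $\hs:=\ha^{1/2}$, and inverses are pseudo-inverses. Under $\P\in\cP_{loc}$ we put $W:=\int\hs^{-1}dX$. For a semimartingale $Y$, define $\nabla Y$ by
\[
 d[Y,W]_t=\nabla Y_t\,dt,\qquad\text{so that}\qquad |\nabla Y_t|^2dt\le d\langle Y^c\rangle_t .
\]
If $dY=Z\cdot dX+dU$ with $[U,X]=0$, then $\nabla Y=\hs Z$.

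The data are an $\F$-stopping time $\tau\le\infty$, an $\cF_\tau$-measurable variable $\xi$, which we set to $0$ on $\{\tau=\infty\}$, and a generator $F_t(\omega,y,z,\sigma)\in\R\cup\{\infty\}$. The generator is progressively measurable in $(t,\omega)$, jointly with its other variables, and its finiteness does not depend on $(y,z)$. As in \cite{LRTY},
\[
 \cP_0:=\big\{\P\in\cP_{loc}:\ F_t(0,0,\hs_t)<\infty,\ dt\otimes\P\text{-a.e.}\big\},
\]
which we assume nonempty. ``Quasi-surely'' (q.s.) refers to $\cP_0$. We put $f_t(y,z):=F_t(y,z,\hs_t)$ if this is finite and $t\le\tau$, and $f_t:=0$ otherwise. Finally $f^0:=f(0,0)$ and
\[
 \cP_\P(\theta):=\{\P'\in\cP_0:\ \P'=\P\text{ on }\cF^+_\theta\},\qquad \P\in\cP_0,\ \theta\in\cT .
\]

A process is \emph{aggregated} if it is $\F^{+,\P}$-adapted and $\P$-a.s.\ c\`adl\`ag for every $\P\in\cP_0$. The set $\cP_0$ is convex. By working under the average of finitely many of its elements, we can choose $\F^+$-adapted versions of aggregated processes, of stochastic integrals and of hitting times which serve for all of them. In particular, such objects stopped at $\theta$ have the same law under $\P$ and under $\P'\in\cP_\P(\theta)$. We use this without further comment.

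\subsection{Spaces and norms}

Fix $L\ge0$ and $\mu\in\R$. Let $\cQ_L(\P)$ be the set of measures $\Q^\lambda$ whose density with respect to $\P$ is the stochastic exponential of $\int\lambda\cdot dW$, where $\lambda$ is progressive, $|\lambda|\le L$, and $\lambda$ vanishes after some deterministic time. Set
\[
 \cE^\P[\cdot]:=\sup_{\Q\in\cQ_L(\P)}\E^\Q[\cdot],\qquad \cE[\cdot]:=\sup_{\P\in\cP_0}\cE^\P[\cdot],\qquad \bc(A):=\cE[\one_A].
\]
The restriction on $\lambda$ makes $\Q^\lambda$ equivalent to $\P$. On increasing limits of nonnegative variables known at finite times, which include all the norms of \cite{LRTY}, $\cE$ agrees with the operator $\cE^{\cP_0}$ used there.

For an $\cF^+_T$-measurable $\zeta\ge0$ and $\Q\in\cQ_L(\P)$, H\"older's inequality gives
\begin{equation}\label{gir}
 \E^\Q[\zeta]\le C_T\,\E^\P[\zeta^{3/2}]^{2/3},\qquad \E^\P[\zeta]\le C_T\,\E^\Q[\zeta^{3/2}]^{2/3},
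\end{equation}
where $C_T$ depends only on $(L,T)$. If $\Q\in\cQ_L(\P)$, $\P'\in\cP_\P(\theta)$ and $\Q'\in\cQ_L(\P')$, then concatenating the drifts at $\theta$ gives $\Q''\in\cQ_L(\P')$ with $\E^{\Q''}[\cdot]=\E^\Q[\E^{\Q'}_\theta[\cdot]]$. In particular, $\cE^\P=\cE^{\P'}$ on $\cF^+_\theta$-measurable variables.

We denote by $\cD(\cP_0)$ the space of aggregated processes $Y$, stopped at $\tau$, such that
\[
 \lim_{n\to\infty}\ \sup_{\theta\in\cT,\ \theta\le\tau}\cE\Big[\big(e^{-\mu\theta}|Y_\theta|-n\big)^++e^{-\mu\theta}|Y_\theta|\one_{\{\theta>n\}}\Big]=0 .
\]
The space $\cD(\P)$ is defined in the same way with one measure and $\cE^\P$. For $q>1$, the weak and Choquet norms are
\[
 \|\zeta\|_{q,\infty}:=\sup_{x>0}x\,\bc(|\zeta|>x)^{1/q},\qquad
 \|\zeta\|_{q,q}:=\Big(\int_0^\infty qx^{q-1}\bc(|\zeta|>x)\,dx\Big)^{1/q}.
\]
For $0<p<q$ they satisfy
\begin{equation}\label{norms}
 \Big(\frac{q-p}{q}\,\cE[|\zeta|^p]\Big)^{1/p}\le\|\zeta\|_{q,\infty}\le\cE[|\zeta|^q]^{1/q}\le\|\zeta\|_{q,q}.
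\end{equation}

\section{Main results}\label{s:main}

\subsection{Random horizon backward SDE}

\begin{assumption}\label{a:F}
Wherever $F$ is finite:
\begin{enumerate}[(i)]
\item $|F_t(y,z,\sigma)-F_t(y,z',\sigma)|\le L|\sigma^\top(z-z')|$;
\item $F$ is continuous in $y$, and $(y-y')\big(F_t(y,z,\sigma)-F_t(y',z,\sigma)\big)\le-\mu|y-y'|^2$.
\end{enumerate}
Moreover, $\int_0^T|f_t(y,0)|\,dt<\infty$ q.s.\ for all $y\in\R$ and $T<\infty$.
\end{assumption}

We measure the size of the data by
\[
 R_\rho:=e^{\rho\tau}|\xi|\one_{\{\tau<\infty\}}+\int_0^\tau e^{\rho t}|f^0_t|\,dt .
\]

\begin{assumption}\label{a:I}
$\displaystyle\lim_{n\to\infty}\cE\Big[(R_{-\mu}-n)^++e^{-\mu\tau}|\xi|\one_{\{n<\tau<\infty\}}+\int_{n\wedge\tau}^\tau e^{-\mu t}|f^0_t|\,dt\Big]=0$.
\end{assumption}

This holds if $\|R_\rho\|_{q,\infty}<\infty$ for some $q>1$ and $\rho>-\mu$. The condition on $\xi$ is necessary for $\xi$ to be the terminal value of a process in $\cD(\cP_0)$, as one sees by taking $\theta=\tau\wedge m$ and letting $m\to\infty$.

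\begin{theorem}[Existence and uniqueness]\label{t:bsde}
Under Assumptions \ref{a:F} and \ref{a:I}, for each $\P\in\cP_0$ there is a unique $\cY^\P\in\cD(\P)$ such that $\cY^\P_\tau=\xi$ on $\{\tau<\infty\}$ and
\[
 d\cY^\P_t=-f_t(\cY^\P_t,\mathcal Z_t)\,dt+\mathcal Z_t\cdot dX_t+d\mathcal N_t,\qquad\P\text{-a.s.},
\]
for some $X$-integrable $\mathcal Z$ and some local martingale $\mathcal N$ with $[\mathcal N,X]=0$.
\end{theorem}

\subsection{Random horizon second order backward SDE}

\begin{definition}\label{d:sol}
Let $Y\in\cD(\cP_0)$ satisfy $Y_\tau=\xi$ on $\{\tau<\infty\}$. Let $Z$ be progressive for the filtration $(\bigcap_{\P\in\cP_0}\cF_t^\P)_t$, where $\cF^\P_t$ is the $\P$-augmentation of $\cF_t$, with $\int_0^T|\hs_tZ_t|^2dt<\infty$ q.s.\ for all $T$. The pair $(Y,Z)$ is a \emph{supersolution} if, for every $\P\in\cP_0$,
\[
 U^\P_t:=Y_t-Y_0+\int_0^tf_s(Y_s,Z_s)\,ds-\int_0^tZ_s\cdot dX_s
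\]
is a $\P$-local supermartingale with $[U^\P,X]=0$. The process $K^\P:=-U^\P$ is then nondecreasing, by Lemma \ref{l:opt} below. A supersolution is a \emph{solution} of the 2BSDE if, for all $\P\in\cP_0$ and $s\le t$,
\begin{equation}\label{min}
 \essinf_{\P'\in\cP_\P(s\wedge\tau)}\E^{\P'}_{s\wedge\tau}\big[K^{\P'}_{t\wedge\tau}-K^{\P'}_{s\wedge\tau}\big]=0,\qquad\P\text{-a.s.}
\end{equation}
\end{definition}

We identify $Z$ and $Z'$ when $\hs Z=\hs Z'$, $dt\otimes\P$-a.e.\ for all $\P\in\cP_0$. For existence we need the modulus
\[
 w_t(r,\kappa):=\sup\big\{|f_t(y,z)-f_t(y',z)|:\ |y|,|y'|,|\hs_tz|\le r,\ |y-y'|\le\kappa\big\}.
\]

\begin{assumption}\label{a:E}
For all $r,T,\eps>0$, $\displaystyle\ \lim_{\kappa\downarrow0}\sup_{\P\in\cP_0}\P\Big[\int_0^Tw_t(r,\kappa)\,dt>\eps\Big]=0$.
\end{assumption}

For one measure this follows from Assumption \ref{a:F} by dominated convergence, so only the uniformity in $\P$ is at stake. It holds if, for each $r$, the maps $y\mapsto F_t(\omega,y,z,\sigma)$ with $t\le r$ and $|\sigma^\top z|\le r$ are equicontinuous on $[-r,r]$. Examples are Lipschitz generators, $1-e^y$ and $-\operatorname{sgn}(y)|y|^{1/3}$.

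\begin{theorem}[Wellposedness]\label{t:main}
Let Assumptions \ref{a:F} and \ref{a:I} hold.
\begin{enumerate}[{\bf (i)}]
\item There is a supersolution $(Y,Z)$ such that $Y\le Y'$ q.s.\ for every supersolution $(Y',Z')$. For all $\P\in\cP_0$ and $\theta\in\cT$,
\begin{equation}\label{rep}
 Y_\theta=\esssup_{\P'\in\cP_\P(\theta)}\cY^{\P'}_\theta,\qquad\P\text{-a.s.}
\end{equation}
\item Every solution of the 2BSDE coincides with $(Y,Z)$.
\item Under the additional Assumption \ref{a:E}, $(Y,Z)$ is a solution. More precisely,
\begin{equation}\label{minstrong}
 \inf_{\P'\in\cP_\P(\theta)}\E^{\P'}\Big[\int_{(\theta,\infty)}e^{-\mu t}dK^{\P'}_t\Big]=0\qquad\text{for all }\P\in\cP_0,\ \theta\in\cT .
\end{equation}
\end{enumerate}
\end{theorem}

Smallest supersolutions under volatility uncertainty were considered, under different hypotheses, in \cite{DHK}. The next result gives estimates with no loss of exponent. In it, $K$ means $K^\P$ under each $\P$.

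\begin{theorem}[Estimates]\label{t:est}
Let Assumptions \ref{a:F} and \ref{a:I} hold, and let $(Y,Z)$ be the smallest supersolution. Let $\rho\ge-\mu$ and $q>1$, and let $\|\cdot\|$ be either $\|\cdot\|_{q,\infty}$ or $\|\cdot\|_{q,q}$.
\begin{enumerate}[{\bf (i)}]
\item The variable $Y^*_\rho:=\sup_{t\ge0}e^{\rho(t\wedge\tau)}|Y_t|$ satisfies
\[
 \sup_{x>0}x\,\bc(Y^*_\rho>x)\le\cE[R_\rho]\qquad\text{and}\qquad\|Y^*_\rho\|\le\frac q{q-1}\|R_\rho\| .
\]
\item Assume that $f_t(y,0)\ge f^0_t-L_0y$ for all $y\ge0$ and some $L_0\ge0$. Then, for $\eta<\rho$,
\[
 \Big\|\Big(\int_0^\tau e^{2\eta t}|\hs_tZ_t|^2dt\Big)^{1/2}+\int_0^\tau e^{\eta t}dK_t\Big\|\le C\|R_\rho\|,
\]
where $C$ depends only on $(q,\rho,\eta,\mu,L,L_0)$.
\end{enumerate}
\end{theorem}

The constant $q/(q-1)$ is Doob's. In the Choquet norm it is optimal already for one measure.

\begin{theorem}[Optimality]\label{t:sharp}
Let $d=1$.
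\begin{enumerate}[{\bf (i)}]
\item There is a generator, bounded on its domain and satisfying Assumption \ref{a:F}, for which the 2BSDE with $\tau=1$ and $\xi=0$ has no solution.
\item Let $q>1$, $0\le\underline a<\overline a$, $\tau=1$ and $L=0$. Let $F=0$ for $\sigma^2\in[\underline a,\overline a]$ and $F=\infty$ otherwise, so that $\cE$ is the $G$-expectation. There are a nonnegative $\xi$ in Peng's space $L^q_G$ and $\overline\P\in\cP_0$ such that none of
\[
 \sup_{t\le1}Y_t,\qquad\Big(\int_0^1|\hs_tZ_t|^2dt\Big)^{1/2},\qquad K^{\overline\P}_1
\]
belongs to $L^q(\overline\P)$.
\item There are a Lipschitz generator with $\mu=1$ and $f^0=0$, a bounded $\xi$, a stopping time with $\bc(\tau\ge n)\to0$, and $\overline\P\in\cP_0$, such that $\int_0^\tau|\hs_tZ_t|^2dt$ and $K^{\overline\P}_\tau$ have no finite moment of positive order under $\overline\P$.
\end{enumerate}
\end{theorem}

Part (i) shows that Assumption \ref{a:E} cannot be removed, which also explains why the minimality condition had to be changed in the generality of \cite{PZ}. In part (ii), $Y$ is the conditional $G$-expectation of $\xi$, see \cite{STZ11}. Parts (ii) and (iii) show that the estimate of \cite[Theorem 3.14]{LRTY} extends neither to $p=q$ nor to $\eta=\rho$, with $\rho=0$ in (iii).

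\begin{remark}
Theorems \ref{t:main} and \ref{t:est} recover \cite[Theorem 3.14]{LRTY} without its Assumption 3.13\,(ii). Indeed, the remaining hypotheses there give Assumptions \ref{a:F} and \ref{a:E}. By the Cauchy--Schwarz inequality they also give $\cE[R^q_{\rho'}]<\infty$ for $\rho'<\rho$, hence Assumption \ref{a:I}. The estimates of \cite{LRTY} then follow from \eqref{norms}, and the solution space used there is contained in $\cD(\cP_0)$.

The minimality condition of \cite{LRTY} is \eqref{min} over the smaller family $\bigcup_{h>0}\cP_\P(s\wedge\tau+h)$, so it implies \eqref{min}. Conversely, $K^\P_t$ is integrable under these hypotheses, so their condition follows from \eqref{minstrong} with $\theta=s\wedge\tau+h$ and $h\downarrow0$.
\end{remark}

\section{Wellposedness of random horizon BSDEs}\label{s:bsde}

Replace $(Y_t,Z_t)$ by $e^{-\mu(t\wedge\tau)}(Y_t,Z_t)$, $\xi$ by $e^{-\mu\tau}\xi$, and $f_t(y,z)$ by $e^{-\mu t}f_t(e^{\mu t}y,e^{\mu t}z)+\mu y$ for $t\le\tau$. This preserves the assumptions and \eqref{min}, and shifts the weights $\rho,\eta$ by $\mu$. Hence we \emph{assume that $\mu=0$} in the proofs of Theorems \ref{t:bsde}, \ref{t:main} and \ref{t:est}.

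A \emph{driver} is a real-valued progressive field $g_t(y,v)$ which is continuous and nonincreasing in $y$, and $L$-Lipschitz in $v$. Our driver is $g_t(y,v):=f_t(y,\hs_t^{-1}v)$, so that $f_t(y,z)=g_t(y,\hs_tz)$. With $g^0:=g(0,0)$ and $h^r_t:=|g_t(r,0)|\vee|g_t(-r,0)|$, we have
\[
 |g_t(y,v)|\le h^r_t+L|v|\qquad\text{for }|y|\le r .
\]
Fix $\P\in\cP_{loc}$. A semimartingale $Y$ is a \emph{$g$-supersolution} if $Y-Y_0+\int g(Y,\nabla Y)\,dt$ is a local supermartingale. We define $g$-subsolutions and $g$-solutions similarly.

\subsection{Auxiliary inequalities}

The first lemma is the usual linearization argument.

\begin{lemma}\label{l:comp}
Let $\theta\le\theta'$ be bounded stopping times. On $[\theta,\theta']$, let $Y$ be a $g$-subsolution and $Y'$ a $g'$-supersolution, both of class (D) under every element of $\cQ_L(\P)$. Then there is $\Q\in\cQ_L(\P)$, equal to $\P$ on $\cF^+_\theta$, such that $\delta:=Y-Y'$ satisfies
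\[
 \delta_\theta^+\le\E^\Q_\theta\Big[\delta^+_{\theta'}+\int_\theta^{\theta'}(g-g')_t^+(Y'_t,\nabla Y'_t)\,dt\Big].
\]
If both are solutions, the same holds with absolute values in place of positive parts.
\end{lemma}

\begin{proof}
Choose $\lambda$, supported in $(\theta,\theta']$, with $|\lambda|\le L$ and $g(Y,\nabla Y)-g(Y,\nabla Y')=\lambda\cdot\nabla\delta$ on that interval. By Girsanov's theorem,
\begin{equation}\label{lin}
 d\delta=\big[g'(Y',\nabla Y')-g(Y,\nabla Y')\big]dt+dM+dA,
\end{equation}
where $M$ is a $\Q^\lambda$-local martingale and $A$ is nondecreasing, with $A=0$ for two solutions. On $\{\delta>0\}$ we have $g(Y,\nabla Y')\le g(Y',\nabla Y')$. Apply Tanaka's inequality $d\delta^+\ge\one_{\{\delta_->0\}}d\delta$ and localize. For two solutions, treat $\delta^-$ in the same way.
\end{proof}

For a semimartingale $S$, let $\|S\|_\cS$ be the infimum of $\E^\P[|S_0|+\sup|M|+\operatorname{Var}(B)]$ over the decompositions $S=S_0+M+B$ into a local martingale and a process of finite variation. By Tanaka's formula, the local time of $S$ at any level has expectation at most $C\|S\|_\cS$. The occupation formula then gives
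\begin{equation}\label{occ}
 \E^\P\int_0^\infty\one_{\{|S_t|\le\eps\}}|\nabla S_t|^2dt\le C\eps\|S\|_\cS .
\end{equation}
Doob's argument bounds the expected number of upcrossings of $[a,b]$ by $(|a|+C\|S\|_\cS)/(b-a)$. We also use the elementary bound $x\,\P[\sup_t|S_t|>x]\le\sup_{\theta\in\cT}\E^\P|S_\theta|$, valid for every c\`adl\`ag adapted $S$.

Let $\theta\le T$ be a stopping time. A $g$-supersolution $Y$ is \emph{controlled by $(r,h)$ on $[0,\theta]$} if
\[
 |Y|\le r\ \text{ and }\ |g(Y,\nabla Y)|\le h+L|\nabla Y|\ \text{ on }[0,\theta),\qquad \int_0^\theta h_t\,dt\le r,\qquad\E^\P|Y_\theta|\le r .
\]

\begin{lemma}\label{l:apriori}
In this situation, $\E^\P\int_0^\theta|\nabla Y_t|^2dt+\|Y_{\cdot\wedge\theta}\|_\cS\le C$, where $C$ depends only on $(r,L,T)$.
\end{lemma}

\begin{proof}
Write $dY=-g(Y,\nabla Y)dt+dM-dA$, with $A$ predictable and nondecreasing. The convex function $\phi(y):=\log(1+e^{-y})$ satisfies $0\le\phi\le1+|y|$ and $-1\le\phi'\le0$. On $[-r,r]$ we have $-\phi'\ge\alpha$ and $\phi''\ge\alpha$ for some $\alpha>0$. It\^o's formula gives, for $t\le\theta$,
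\[
 \alpha A_t+\frac\alpha2\int_0^t|\nabla Y|^2ds\le\phi(Y_t)+\int_0^t(h+L|\nabla Y|)\,ds-\int_0^t\phi'(Y_-)\,dM .
\]
Use $L|v|\le\frac\alpha4|v|^2+L^2/\alpha$ and $\sup_{t\le\theta}|Y_t|\le r+|Y_\theta|$. After localization, this bounds $\E^\P[A_\theta+\int_0^\theta|\nabla Y|^2ds]$. The equation then bounds $\E^\P\sup_{t\le\theta}|M_t|$.
\end{proof}

\subsection{Stability of supersolutions}

\begin{lemma}\label{l:closed}
Let $Y^k$ be $g^k$-supersolutions, all controlled by the same $(r,h)$ on $[0,\theta]$, with $(Y^k_\theta)_k$ uniformly integrable. Assume that $g^k\to g$ locally uniformly in $(y,v)$, $dt\otimes\P$-a.e. Let $Y$ be c\`adl\`ag and adapted, with $Y^k_\vartheta\to Y_\vartheta$ in probability for every stopping time $\vartheta\le\theta$. Then $Y$ is a $g$-supersolution on $[0,\theta]$. If the $Y^k$ are solutions, so is $Y$.
\end{lemma}

\begin{proof}
Stop all processes at $\theta$. By Lemma \ref{l:apriori} and \eqref{occ},
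\[
 \E^\P\int_0^\theta\one_{\{|Y^k-Y^l|\le\eps\}}|\nabla Y^k-\nabla Y^l|^2dt\le C\eps\qquad\text{for all }k,l,\eps .
\]
Since $Y^k\to Y$ in $dt\otimes\P$-measure, the sequence $\nabla Y^k$ is Cauchy in measure. It is bounded in $L^2$, so it converges in $L^1$ to some $G$. The sequence $g^k(Y^k,\nabla Y^k)$ is uniformly integrable, and therefore converges in $L^1$ to $g(Y,G)$.

By Lemma \ref{l:apriori}, the processes $Y^k+\int g^k(Y^k,\nabla Y^k)\,dt$ are true supermartingales. They converge in $L^1$ at each time. Hence $Y+\int g(Y,G)\,dt$ is a supermartingale with an integrable supremum, and $\|Y\|_\cS<\infty$ by the Doob--Meyer decomposition. Now \eqref{occ} applies to $Y^k-Y$ and shows that $\nabla Y^k\to\nabla Y$ in measure. Thus $G=\nabla Y$. For solutions, the limit is a martingale.
\end{proof}

\subsection{Bounded data}

Fix $b>0$, and let $\Pi_k$ be the projection on the ball of radius $k$. Let $g^{[k]}_t(\cdot,v)$ be the linear interpolation of $\one_{\{h^b_t\le k\}}g_t(\cdot,\Pi_kv)$ at the points $jb/k$, $|j|\le k$, extended by constants outside $[-b,b]$. Then $g^{[k]}$ is a bounded driver, Lipschitz in $(y,v)$, with
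\[
 |g^{[k]}(y,v)|\le h^b+L|v|,\qquad|g^{[k]}(0,0)|\le|g^0|.
\]
It converges locally uniformly to $g((-b)\vee y\wedge b,v)$. The BSDE with driver $g^{[k]}$ and a bounded terminal value has a unique bounded solution, see \cite{EH} or \cite[Theorem 3.4]{LRTY}.

\begin{proposition}\label{p:bdd}
Let $\zeta$ be $\cF_T^{+,\P}$-measurable, with $|\zeta|+\int_0^T|g^0_t|\,dt\le b$ and $\int_0^Th^b_t\,dt<\infty$, $\P$-a.s. Then there is a unique bounded $g$-solution $Y$ on $[0,T]$ with $Y_T=\zeta$. It is bounded by $b$, and it is the limit, uniformly in probability, of the $g^{[k]}$-solutions $Y^{[k]}$ with terminal value $\zeta$.
\end{proposition}

\begin{proof}
Lemma \ref{l:comp} gives uniqueness and, by comparison with the zero process, $|Y^{[k]}|\le b$. Put $\theta_m:=T\wedge\inf\{t:\int_0^th^b\ge m\}$, so that $\P[\theta_m<T]\to0$. For every $\ell>0$,
\[
 \Xi_{k,l}:=\int_0^{\theta_m}|g^{[k]}-g^{[l]}|(Y^{[l]},\nabla Y^{[l]})\,dt
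 \le\int_0^{\theta_m}\Big(\sup_{|y|\le b,\,|v|\le\ell}|g^{[k]}-g^{[l]}|+\frac{2L}\ell|\nabla Y^{[l]}|^2\Big)dt .
\]
By dominated convergence and Lemma \ref{l:apriori}, $\Xi_{k,l}\to0$ in $L^1(\P)$ as $k,l\to\infty$. Also $\Xi_{k,l}\le2m+2L\int_0^{\theta_m}|\nabla Y^{[l]}|\,dt$ is bounded in $L^2(\P)$. Hence $\cE^\P[\Xi_{k,l}]\to0$ by \eqref{gir}. For a stopping time $\theta\le T$, Lemma \ref{l:comp} on $[\theta\wedge\theta_m,\theta_m]$ gives
\[
 \E^\P\big|Y^{[k]}_\theta-Y^{[l]}_\theta\big|\le4b\,\cE^\P[\one_{\{\theta_m<T\}}]+\cE^\P[\Xi_{k,l}].
\]
Let $k,l\to\infty$ and then $m\to\infty$. We see that $Y^{[k]}$ converges uniformly in probability. The limit is a $g$-solution on each $[0,\theta_m]$ by Lemma \ref{l:closed}.
\end{proof}

\subsection{General data}

Let $s_n:=n\wedge\sup\{t:\int_0^t|g^0_s|\,ds\le n\}$, and truncate the data by
\[
 \xi^n:=\xi\one_{\{\tau\le n,\ |\xi|\le n\}},\qquad g^n_t:=g_t-g^0_t\one_{\{t>s_n\}} .
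\]
Then $|\xi^n|\le n$ and $\int_0^\infty|g^n_t(0,0)|\,dt\le n$ on every path. On $\{R_0\le n\}$ we have $s_n=n$ and $|\xi|\le n$, and $R_0\one_{\{R_0>n\}}\le2(R_0-n/2)^+$. So Assumption \ref{a:I} yields
\[
 \eps_n:=\cE\Big[|\xi-\xi^n|+\int_{s_n}^\infty|g^0_t|\,dt\Big]\longrightarrow0 .
\]
Fix an increasing sequence $(n_j)$ with $\eps_{n_j}\le4^{-j}$. It does not depend on $\P$.

For $\P\in\cP_0$, let $\cY^{n,\P}$ be the bounded $g^n$-solution on $[0,n]$ with terminal value $\xi^n$, extended by $\xi^n$ after time $n$. It is a $g^n$-solution on $\R_+$, is bounded by $2n$, and equals $\xi^n$ on $[\tau\wedge n,\infty)$. Lemma \ref{l:comp} and concatenation give
\begin{equation}\label{cauchy}
 \sup_{\theta\in\cT}\cE^\P\big[|\cY^{n,\P}_\theta-\cY^{m,\P}_\theta|\big]\le\eps_n,\qquad m\ge n .
\end{equation}

\begin{lemma}\label{l:limit}
Let $\P\in\cP_0$. Let $Y^n$ be $g^n$-supersolutions, bounded by $2n$ and equal to $\xi^n$ on $[\tau\wedge n,\infty)$, such that $\sup_{\theta\in\cT}\cE^\P[|Y^n_\theta-Y^m_\theta|]\le2\eps_n$ for $m\ge n$. Then $Y^{n_j}$ converges a.s., uniformly on $\R_+$, to a $g$-supersolution $Y$ which equals $\xi$ on $[\tau,\infty)$. For $\theta\in\cT$ with $\theta\le\tau$,
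\begin{equation}\label{unif}
 \cE^\P\big[|Y_\theta-Y^n_\theta|\big]\le2\eps_n,\qquad\cE^\P\big[(|Y_\theta|-2n)^++|Y_\theta|\one_{\{\theta>n\}}\big]\le4\eps_n .
\end{equation}
If the $Y^n$ are solutions, so is $Y$.
\end{lemma}

\begin{proof}
The convergence follows from the Borel--Cantelli lemma, and the first inequality from Fatou's lemma. The second one follows because $|Y^n|\le2n$, and $Y^n_\theta=0$ when $n<\theta\le\tau$. The process $\sup_j|Y^{n_j}|$ is c\`adl\`ag. Let $\theta$ be the minimum of $T$, of the time when this process exceeds $r$, and of the time when $\int h^r$ exceeds $r'$. Lemma \ref{l:closed} applies on $[0,\theta]$, with $h=2h^r$. Finally, $\P[\theta<T]$ is arbitrarily small if we choose $r$ and then $r'$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bsde}]
By \eqref{cauchy}, Lemma \ref{l:limit} applies to $\cY^{n,\P}$ and gives a $g$-solution $\cY^\P\in\cD(\P)$. The Kunita--Watanabe decomposition provides $(\mathcal Z,\mathcal N)$.

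Let $Y\in\cD(\P)$ be any $g$-supersolution equal to $\xi$ on $[\tau,\infty)$. By Lemma \ref{l:comp},
\[
 \E^\P[(\cY^\P_t-Y_t)^+]\le\cE^\P\big[(|\cY^\P_T|+|Y_T|)\one_{\{T<\tau\}}\big]\longrightarrow0\qquad\text{as }T\to\infty .
\]
Hence
\begin{equation}\label{dom}
 Y\ge\cY^\P,\qquad\P\text{-a.s.}
\end{equation}
The reverse inequality holds for subsolutions, which proves uniqueness.
\end{proof}

Note that $\cY^\P$ satisfies \eqref{unif}, whose bounds do not depend on $\P$.

\section{Second order backward SDE: representation and uniqueness}\label{s:uniq}

\begin{lemma}\label{l:opt}
For every supersolution and every $\P\in\cP_0$, the process $K^\P$ is nondecreasing.
\end{lemma}

\begin{proof}
The optional decomposition theorem \cite[Theorem 1]{FK} states that a c\`adl\`ag process $S$ which is a local supermartingale under every equivalent local martingale measure for $X$ has the form $S_0+\int H\cdot dX-K$, with $K$ adapted and nondecreasing. Every such measure belongs to $\cP_0$, by the definition of $\cP_0$. So the theorem applies to $S:=Y+\int f(Y,Z)\,dt$. Taking the covariation with $X$ gives $\hs H=\hs Z$, and thus $K=K^\P$.
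\end{proof}

This is the saturation argument of \cite{PTZ,LRTY}; the family $\cP_0$ is always saturated. From now on we drop the superscript of $K$. Applying \eqref{lin} to $\cY^\P-Y$, we find on any interval $[\theta,\theta']$ a measure $\Q\in\cQ_L(\P)$, equal to $\P$ on $\cF^+_\theta$, and a $\Q$-local martingale $M$ such that $\delta:=Y-\cY^\P\ge0$ satisfies
\begin{equation}\label{gap}
 d\delta=\Delta\,dt+dM-dK,\qquad\Delta:=g(\cY^\P,\nabla Y)-g(Y,\nabla Y)\ge0 .
\end{equation}

Both uniqueness and existence go through the following weak form of minimality, for $\theta\in\cT$ and $T\ge\theta$:
\begin{equation}\label{weak}
 \inf_{\P'\in\cP_\P(\theta)}\E^{\P'}\big[1\wedge(K_T-K_\theta)\big]=0 .
\end{equation}

\begin{lemma}\label{l:stage}
If a supersolution satisfies \eqref{weak}, then for every $\eps>0$ there are $\P'\in\cP_\P(\theta)$ and $\theta'\in\cT$ with $\theta\le\theta'\le T$ and
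$\cE^{\P'}\big[\one_{\{\theta'<T\}}+K_{\theta'}-K_\theta\big]\le\eps$.
\end{lemma}

\begin{proof}
Choose $r$ with $\bc(\sup_t|Y_t|>r)\le\eps/4$, and set
\[
 \theta':=T\wedge\inf\{t\ge\theta:\ |Y_t|>r\text{ or }K_t-K_\theta>\eps/4\},\qquad B:=\{K_T-K_\theta\ge\eps/4\}.
\]
The jumps of $K$ are those of $-Y$, so
\[
 \one_{\{\theta'<T\}}+K_{\theta'}-K_\theta\le\one_{\{\sup|Y|>r\}}+\eps/4+(1+r+|Y_{\theta'}|)\one_B .
\]
By \eqref{weak} and \eqref{gir}, we can choose $\P'$ to make $\cE^{\P'}[\one_B]$ as small as we wish. Since $Y\in\cD(\cP_0)$, the variable $Y_{\theta'}$ is uniformly integrable over all the measures involved, and the claim follows.
\end{proof}

\begin{proposition}\label{p:uniq}
Every solution satisfies \eqref{rep} for $\theta=s\wedge\tau$, $s\ge0$. In particular, there is at most one solution.
\end{proposition}

\begin{proof}
The inequality ``$\ge$'' in \eqref{rep} follows from \eqref{dom}. Let $T>s$. If $\P_1,\P_2\in\cP_\P(\theta)$ and $B\in\cF^+_\theta$, then $\P_1[\cdot\cap B]+\P_2[\cdot\cap B^c]\in\cP_\P(\theta)$. So the essential infimum in \eqref{min} is a decreasing limit along a sequence, and \eqref{weak} holds.

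Take $(\P',\theta')$ from Lemma \ref{l:stage}, and put $\delta:=Y-\cY^{\P'}$. By \eqref{gap} under $\P'$, the process $\delta+K-K_\theta$ is a $\Q$-local submartingale on $[\theta,\theta']$, and it is of class (D). As $\delta=0$ after $\tau$,
\[
 \E^\P[\delta_\theta]\le\eps+\E^\Q\big[\delta_T\one_{\{T<\tau\}}\big]+\E^\Q\big[\delta_{\theta'}\one_{\{\theta'<T\}}\big],\qquad\Q[\theta'<T]\le\eps .
\]
By $Y\in\cD(\cP_0)$ and \eqref{unif}, the first expectation on the right tends to $0$ as $T\to\infty$, and the second one tends to $0$ as $\eps\to0$, uniformly in all other choices. This proves \eqref{rep}. Thus $Y$ is unique, by right-continuity, and so is $\hs Z=\nabla Y$.
\end{proof}

\section{Second order backward SDE: existence}\label{s:exist}

In this section the family $\cP_0$ is fixed, and $(\xi,g)$ may be any data satisfying our assumptions. We first solve the truncated problem. Only this bounded problem is shifted, which is why no assumption on the shifted data is needed.

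\subsection{Shifted space}

Let $\omega\otimes_t\omega'$ be the path which follows $\omega$ up to time $t$ and then the increments of $\omega'$. Let $\P^{t,\omega}$ be the conditional law of $X_{t+\cdot}-X_t$ given $\cF_t$. Let $\cP(t,\omega)$ be the set of $\P\in\cP_{loc}$ such that $F_{t+s}(\omega\otimes_t\omega',0,0,\hs_s(\omega'))<\infty$ for $ds\otimes\P$-a.e.\ $(s,\omega')$. We use two published facts.

\begin{enumerate}[(A)]
\item (\cite[Theorem 4.3]{NvH}, \cite[Lemma 6.6]{LRTY}.) The graph of $\cP(\cdot,\cdot)$ is Borel, and $\cP(t,\omega)$ depends only on $\omega_{\cdot\wedge t}$. If $\P\in\cP_0$, then $\P^{t,\omega}\in\cP(t,\omega)$ for $\P$-a.e.\ $\omega$. Let $\vartheta$ be a bounded $\F$-stopping time and $\nu$ an $\cF_\vartheta$-measurable kernel with $\nu(\omega)\in\cP(\vartheta(\omega),\omega)$ for $\P$-a.e.\ $\omega$. Then the measure $\P\otimes_\vartheta\nu$, which follows $\P$ up to $\vartheta$ and $\nu$ afterwards, belongs to $\cP_0$.
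\item (\cite[Lemmas 6.3 and 6.5]{LRTY}, after \cite[Section 2]{PTZ}.) Consider a BSDE on $[0,T]$ with a bounded $\cF_T$-measurable terminal value and a bounded Lipschitz driver. For $t\le T$, let $J_t(\omega,\P)$ be the $\P$-expectation of the initial value of the solution under $\P$ with data shifted by $(t,\omega)$. Then $J_t$ is Borel on $\Omega\times\cP_{loc}$. Moreover, $J_t(\omega,\P^{t,\omega})$ is a version of the $\P$-conditional expectation, given $\cF_t$, of the unshifted solution at time $t$.
\end{enumerate}

Fix $n$. Apply (B) to $\xi^n$ and to the Lipschitz approximations $(g^n)^{[k]}$, with $b=2n$ and $T=n$. Let $J_t$ now denote the upper limit of the resulting functions as $k\to\infty$, and put $J_t:=\xi^n$ for $t\ge n$. Then $J_t$ is Borel and bounded by $2n$. If $\P\in\cP_0$, Proposition \ref{p:bdd} applies under $\P$, and under $\P^{t,\omega}$ for $\P$-a.e.\ $\omega$. Therefore
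\begin{equation}\label{cond}
 J_t(\omega,\P^{t,\omega})=\E^\P\big[\cY^{n,\P}_t\,\big|\,\cF_t\big](\omega)=\cY^{n,\P}_{t-}(\omega),\qquad\P\text{-a.s.},\quad t>0 .
\end{equation}
The last equality holds because $\cF_t=\cF_{t-}$ on the space of continuous paths, and the jumps of $\cY^{n,\P}$ are those of a local martingale.

For dyadic $t>0$, define the value function
\[
 V_t(\omega):=\sup_{\P\in\cP(t,\omega)}J_t(\omega,\P),
\]
with $V_t(\omega):=0$ if the set is empty. By \cite[Propositions 7.47 and 7.50]{BS}, $V_t$ is a universally measurable function of $\omega_{\cdot\wedge t}$, and there are universally measurable $\eps$-optimal selectors. Let $\P\in\cP_0$. By (A) and \eqref{cond},
\begin{equation}\label{V1}
 V_t\ge\E^\P\big[\cY^{n,\P}_t\,\big|\,\cF_t\big],\qquad\P\text{-a.s.}
\end{equation}
Let $\vartheta$ be an $\F$-stopping time with finitely many positive dyadic values. Modify the selectors on a $\P$-null set to make them Borel, and paste them at $\vartheta$. This gives, for each $\eps>0$, a measure $\P'\in\cP_0$ with
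\begin{equation}\label{V2}
 \P'=\P\text{ on }\cF_\vartheta,\qquad\big|V_\vartheta-\cY^{n,\P'}_{\vartheta-}\big|\le\eps\quad\text{a.s.}
\end{equation}

\subsection{The smallest supersolution}

Write $t^k:=2^{-k}(\lfloor2^kt\rfloor+1)$, and define $Y^n_t:=\limsup_{k\to\infty}V_{t^k}$.

\begin{proposition}\label{p:value}
The process $Y^n$ is aggregated, bounded by $2n$, and equal to $\xi^n$ on $[\tau\wedge n,\infty)$ q.s. Under each $\P\in\cP_0$ it is a $g^n$-supersolution, $Y^n\ge\cY^{n,\P}$, and
\begin{equation}\label{repn}
 \inf_{\P'\in\cP_\P(\theta)}\cE^\P\big[|Y^n_\theta-\cY^{n,\P'}_\theta|\big]=0,\qquad\theta\in\cT .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\P\in\cP_0$. On each interval $[t-2^{-k},t)$, where $t>0$ is a multiple of $2^{-k}$, let $Y^{(k)}$ be the bounded $g^n$-solution with terminal value $V_t$ at time $t$. Then $|Y^{(k)}|\le3n$. Since $V_t$ is known at time $t-$, we have $Y^{(k)}_{t-}=V_t$.

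\step1 Let $\theta\in\cT$. Then $\theta^k$ is an $\F$-stopping time with $\theta^k>\theta$. The measure $\P'$ given by \eqref{V2} for $\vartheta=\theta^k$ thus belongs to $\cP_\P(\theta)$. Extended at $\theta^k$ by their left limits, $Y^{(k)}$ and $\cY^{n,\P'}$ are both $g^n$-solutions under $\P$ on $[\theta,\theta^k]$. Lemma \ref{l:comp} gives
\begin{equation}\label{near}
 \big|Y^{(k)}_\theta-\cY^{n,\P'}_\theta\big|\le\eps .
\end{equation}
Take for $\theta$ a grid point $t>0$, apply \eqref{V1} under $\P'$, and let $\eps\to0$. We obtain $\E^\P[Y^{(k)}_t\,|\,\cF_t]\le V_t=Y^{(k)}_{t-}$. Hence $Y^{(k)}$ is a $g^n$-supersolution on $\R_+$.

\step2 Let $\theta_m:=m\wedge\inf\{t:\int_0^th^{3n}\ge m\}$, which tends to $\infty$ a.s. The $Y^{(k)}$ are controlled on $[0,\theta_m]$ uniformly in $k$, with $h=2h^{3n}$. By Lemma \ref{l:apriori}, their expected numbers of upcrossings of any interval before $\theta_m$ are bounded in $k$.

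The values of $V$ on the $k$-th grid are left limits of $Y^{(k)}$. So $V$ has a.s.\ finitely many upcrossings of each rational interval along the dyadics in $(0,\theta_m]$. Therefore $V$ has right and left limits along the dyadics, and its right limit $Y^n$ is a.s.\ c\`adl\`ag. It is clearly $\F^{+,\P}$-adapted.

\step3 For $\theta\in\cT$, we have on $\{\theta<\theta_m\}$
\[
 Y^{(k)}_\theta=\E^\P_\theta\Big[V_{\theta^k}\one_{\{\theta^k\le\theta_m\}}+Y^{(k)}_{\theta_m}\one_{\{\theta^k>\theta_m\}}+\int_\theta^{\theta^k\wedge\theta_m}g^n(Y^{(k)},\nabla Y^{(k)})\,dt\Big].
\]
On this event, the sum of the first two terms converges boundedly to $Y^n_\theta$. The integral tends to $0$ in $L^1$, by Lemma \ref{l:apriori} and the Cauchy--Schwarz inequality. Thus $Y^{(k)}_\theta\to Y^n_\theta$ in probability.

By Lemma \ref{l:closed}, $Y^n$ is a $g^n$-supersolution. By \eqref{gir}, the convergence also holds under $\cE^\P$, so \eqref{near} gives \eqref{repn}. This implies that $Y^n=\xi^n$ on $[\tau\wedge n,\infty)$, because every $\cY^{n,\P'}$ has this property. Finally, $Y^n\ge\cY^{n,\P}$ by Lemma \ref{l:comp}.
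\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} {\bf (i)} and {\bf (ii)}]
For $\P'\in\cP_\P(\theta)$ we have $Y^m_\theta\ge\cY^{m,\P'}_\theta$, so
\[
 (Y^n_\theta-Y^m_\theta)^+\le|Y^n_\theta-\cY^{n,\P'}_\theta|+|\cY^{n,\P'}_\theta-\cY^{m,\P'}_\theta| .
\]
Using \eqref{repn} and \eqref{cauchy}, and exchanging $n$ and $m$, we get $\cE[|Y^n_\theta-Y^m_\theta|]\le2\eps_n$ for $m\ge n$. By Lemma \ref{l:limit}, $Y:=\limsup_jY^{n_j}$ belongs to $\cD(\cP_0)$, has terminal value $\xi$, and is a $g$-supersolution under every $\P\in\cP_0$. Moreover, \eqref{dom}, \eqref{unif} and \eqref{repn} give
\begin{equation}\label{repstrong}
 Y\ge\cY^\P\quad\text{and}\quad\inf_{\P'\in\cP_\P(\theta)}\cE^\P\big[Y_\theta-\cY^{\P'}_\theta\big]=0,\qquad\P\in\cP_0,\ \theta\in\cT .
\end{equation}
This proves \eqref{rep}.

We aggregate $Z$ as in \cite{Nu15,LRTY}. By \cite{Ka}, the covariation $[Y,X]$ has a version which does not depend on $\P$, and it is q.s.\ absolutely continuous. Let $Z$ be $\ha^{-1}$ times its left derivative where this exists, and $0$ elsewhere. Then $Z$ has the required measurability, and $\hs Z=\nabla Y$ under every $\P\in\cP_0$. So $(Y,Z)$ is a supersolution. It is the smallest one by \eqref{dom} and \eqref{rep}. Part (ii) follows from Proposition \ref{p:uniq}.
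\end{proof}

\subsection{The minimality condition}

\begin{proof}[Proof of Theorem \ref{t:main} {\bf (iii)}]
Let $\check Y$ be the smallest supersolution for the data $-\xi$ and $-g(-y,-v)$, and put $\overline Y:=|Y|\vee|\check Y|$. Since $-\check Y\le\cY^\P\le Y$, we have $|\cY^\P|\le\overline Y$ under every $\P\in\cP_0$. We first prove \eqref{weak}. Fix $\P$, $\theta\le T$ and $\eps\in(0,1)$.

\step1 \emph{Choice of a clock.} Call a variable tight if it is bounded in probability uniformly over $\cP_0$. The variable $\sup_t\overline Y_t$ is tight. For all $r$ and $\kappa$ we have $h^r\le|g^0|+(1+r/\kappa)w(r,\kappa)$, so $\int_0^Th^r dt$ is tight by Assumptions \ref{a:I} and \ref{a:E}. Apply Lemma \ref{l:apriori} to $Y$, stopped when $|Y|$ exceeds $r$ or $\int h^r$ exceeds $r'$. It follows that $\int_0^T|\nabla Y|^2dt$ is tight.

We can therefore choose $r$, then $\ell\ge r$, and then an integer $N$, such that with $\kappa:=\eps/N$ and
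\[
 A_t:=\int_0^t\Big(w_s(\ell,\kappa)+\frac{2L}\ell|\nabla Y_s|^2\Big)ds
\]
we have
\begin{equation}\label{clock}
 \sup_{\P'\in\cP_0}\P'\Big[\sup_t\overline Y_t>r\ \text{ or }\ A_T>\eps\Big]\le3\eps .
\end{equation}
Replacing $\nabla Y$ by its projection on the ball of radius $\ell$ changes $g$ by at most $L|\nabla Y|^2/\ell$. Cutting the segment between $y$ and $y'$ into pieces of length at most $\kappa$, we obtain
\begin{equation}\label{modulus}
 |g_t(y,\nabla Y_t)-g_t(y',\nabla Y_t)|\,dt\le\Big(1+\frac{|y-y'|}\kappa\Big)dA_t,\qquad|y|,|y'|\le r .
\end{equation}
Put $\theta_0:=\theta$ and $\theta_i:=T\wedge\inf\{t\ge\theta:\ A_t>i\kappa\text{ or }\overline Y_t>r\}$ for $1\le i\le N$. Then $A_{\theta_{i+1}}-A_{\theta_i}\le\kappa$, and $\theta_N=T$ outside the event in \eqref{clock}.

\step2 \emph{Re-optimization.} We construct $\P_i\in\cP_\P(\theta)$ and $\Q_i\in\cQ_L(\P_i)$ such that
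\begin{equation}\label{induct}
 \E^{\Q_i}[K_{\theta_i}-K_\theta]\le2e\,i\kappa .
\end{equation}
Start with $\Q_0=\P_0=\P$. Given $(\P_i,\Q_i)$, use \eqref{repstrong} to choose $\P_{i+1}\in\cP_{\P_i}(\theta_i)$ such that $\delta:=Y-\cY^{\P_{i+1}}$ satisfies $\E^{\Q_i}[\delta_{\theta_i}]\le\kappa$. Let $\Q_{i+1}$ have the drift of $\Q_i$ up to $\theta_i$, and the drift given by \eqref{gap} on $(\theta_i,\theta_{i+1}]$.

On this interval, \eqref{modulus} gives $\Delta\,dt\le(\delta+\kappa)\,dA/\kappa$. With $\Gamma:=\exp(-(A-A_{\theta_i})/\kappa)\ge e^{-1}$, the process
\[
 \Gamma_t(\delta_t+\kappa)+\int_{\theta_i}^t\Gamma_s\,dK_s,\qquad\theta_i\le t\le\theta_{i+1},
\]
is therefore a nonnegative $\Q_{i+1}$-local supermartingale. Hence $\E^{\Q_{i+1}}[K_{\theta_{i+1}}-K_{\theta_i}]\le2e\kappa$. Since $\Q_{i+1}=\Q_i$ on $\cF^+_{\theta_i}$, this proves \eqref{induct} for $i+1$.

For $i=N$, \eqref{induct}, \eqref{clock} and \eqref{gir} give
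\[
 \E^{\P_N}\big[1\wedge(K_T-K_\theta)\big]\le3\eps+C_T(2e\eps)^{2/3}.
\]
Thus \eqref{weak} holds for all $\P\in\cP_0$, $\theta\in\cT$ and $T\ge\theta$.

\step3 \emph{Removal of the truncation.} Start afresh with $\P^0:=\P$ and $\vartheta_0:=\theta\le T$. Repeated use of Lemma \ref{l:stage} gives $\P^j\in\cP_{\P^{j-1}}(\vartheta_{j-1})$ and $\vartheta_j\in\cT$, with $\vartheta_{j-1}\le\vartheta_j\le T+j$ and
\[
 \E^{\P^j}\big[\one_{\{\vartheta_j<T+j\}}+K_{\vartheta_j}-K_{\vartheta_{j-1}}\big]\le2^{-j}\eps,\qquad j\ge1 .
\]
For $l\ge j$, the measures $\P^l$ and $\P^j$ agree on $\cF^+_{\vartheta_j}$. So they differ by at most $2^{-j}\eps$ on each set of $\cF_{T+j}$. Hence $(\P^j)$ converges in total variation on every $\cF_t$. The limits are consistent, and define a measure $\P^\infty$ on $\Omega$.

This measure agrees with $\P^j$ on $\cF^+_{\vartheta_j}$, and $\vartheta_j\to\infty$, $\P^\infty$-a.s. The conditions defining $\cP_0$ are local in time, so $\P^\infty\in\cP_\P(\theta)$. Summing over $j$, we get $\E^{\P^\infty}[K_\infty-K_\theta]\le\eps$. This is \eqref{minstrong}, which implies \eqref{min}.
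\end{proof}

\section{Second order backward SDE: estimates and counterexamples}\label{s:est}

\subsection{Estimates}

\begin{proof}[Proof of Theorem \ref{t:est}]
Recall that $\mu=0$, so that $\rho\ge0$.

\step1 Let $\theta\in\cT$ with $\theta\le\tau$. Comparing $\cY^{n,\P}$ with the zero process in Lemma \ref{l:comp}, we find $\Q$ such that $e^{\rho\theta}|\cY^{n,\P}_\theta|\le\E^\Q_\theta[R_\rho]$. Jensen's inequality and concatenation give, for $a\ge0$,
\[
 \cE^\P\big[(e^{\rho\theta}|\cY^{n,\P}_\theta|-a)^+\big]\le\cE[(R_\rho-a)^+].
\]
By \eqref{unif} and \eqref{repstrong}, this passes to $\cY^\P$ and then to $Y$. Take for $\theta$ the minimum of $\tau$, of $T$ and of the time when $e^{\rho t}|Y_t|$ exceeds $x>a$, and let $T\to\infty$. This yields
\[
 (x-a)\,\bc(Y^*_\rho>x)\le\cE[(R_\rho-a)^+]\le\int_a^\infty\bc(R_\rho>u)\,du .
\]
The choice $a=0$ gives the first bound in (i). Now take $a=(1-1/q)x$. Inserting $\bc(R_\rho>u)\le\|R_\rho\|_{q,\infty}^qu^{-q}$ gives the bound in the weak norm. Multiplying by $q^2x^{q-2}$ and integrating in $x$ gives the bound in the Choquet norm.

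\step2 We turn to (ii). Put $\widetilde Y_t:=e^{\rho(t\wedge\tau)}Y_t$ and
\[
 \zeta_t:=\sup_{s\le t}|\widetilde Y_s|+\int_0^te^{\rho s}|g^0_s|\,ds,\qquad
 H_j:=\Big(\int_j^{j+1}e^{2\rho t}|\nabla Y_t|^2dt\Big)^{1/2}+\int_{(j,j+1]}e^{\rho t}dK_t .
\]
By Step 1, $\|\zeta_\infty\|\le C\|R_\rho\|$. The hypothesis of (ii) and monotonicity give $g(y,v)\ge-|g^0|-L_0|y|-L|v|$. So, under any $\Q\in\cQ_L(\P)$, we can write on $[j,j+1]$
\[
 \widetilde Y-\widetilde Y_j=M+B-K' .
\]
Here $M$ is a continuous local martingale with $d\langle M\rangle=e^{2\rho t}|\nabla Y|^2dt$, the process $K'$ satisfies $dK'\ge e^{\rho t}dK$, and $B$ is continuous and nondecreasing with $B\le C\zeta+2L\langle M\rangle^{1/2}$.

Fix $x>0$, and freeze all these processes at their left limits at the time when $\zeta$ exceeds $x$. If this time is at most $j$, there is nothing to estimate. Otherwise, with $\overline\zeta:=\zeta_\infty\wedge x$, the equation and It\^o's formula for $\widetilde Y^2$ give
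\begin{gather*}
 B\le C\overline\zeta+2L\langle M\rangle^{1/2},\qquad K'\le2\overline\zeta+B+\sup|M|,\\
 \langle M\rangle\le\overline\zeta^2+2\overline\zeta(B+K')+2\Big|\int\widetilde Y_-\,dM\Big| .
\end{gather*}
Let $m:=q+1$. After localizing $\langle M\rangle$, the Burkholder--Davis--Gundy and Young inequalities yield $\E^\Q[\langle M\rangle^{m/2}+(K')^m]\le C\E^\Q[\overline\zeta^m]$. The freezing has no effect on $\{\zeta_\infty\le x\}$, so
\[
 \bc(H_j>x)\le\bc(\zeta_\infty>x)+Cx^{-m}\int_0^xu^{m-1}\bc(\zeta_\infty>u)\,du .
\]
Since $m>q$, this implies $\|H_j\|\le C\|\zeta_\infty\|$ in both norms, uniformly in $j$.

\step3 The variable $H$ to be estimated in (ii) is at most $C\sum_je^{-(\rho-\eta)j}H_j$. Hence there is $\alpha>0$, depending only on $\rho-\eta$, such that
\[
 \bc(H>x)\le\sum_{j\ge0}\bc\big(H_j>\alpha e^{(\rho-\eta)j/2}x\big).
\]
It follows that $\|H\|^q\le C\sum_je^{-q(\rho-\eta)j/2}\|H_j\|^q\le C\|R_\rho\|^q$.
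\end{proof}

\subsection{Counterexamples}

\begin{proof}[Proof of Theorem \ref{t:sharp} {\bf (i)}]
Let
\[
 F(y,z,\sigma):=\min\Big\{1,\frac{y^-}{\sigma^2-1}\Big\}-\frac12\quad\text{for }1<\sigma^2\le2,
\]
and $F:=\infty$ otherwise. Assumptions \ref{a:F} and \ref{a:I} hold with $L=\mu=0$. The pair $(0,0)$ is a supersolution, with $K_t=(t\wedge1)/2$ under every measure. It does not satisfy \eqref{min}. By Theorem \ref{t:main}\,(ii), it suffices to show that it is the smallest supersolution.

Let $\P\in\cP_0$, $t<u<1$ and $b\in(0,1]$. Let $\P'$ follow $\P$ up to time $u$, and have $\ha=1+b$ afterwards. The constant $-b/2$ solves the equation on $[u,1]$ under $\P'$, so $\cY^{\P'}_u\ge-b/2$ by Lemma \ref{l:comp}. As $F\ge-1/2$, we get $\cY^{\P'}_t\ge-b/2-(u-t)/2$. Letting $b\to0$ and $u\to t$ in \eqref{rep} shows that the smallest supersolution is nonnegative, hence zero.
\end{proof}

The next example uses the volatility as a signal which stops an exponential martingale.

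\begin{proof}[Proof of Theorem \ref{t:sharp} {\bf (ii)}]
Let $\overline\P$ be the measure with $\ha=\overline a$.

\step1 For $\beta,n>0$, put
\[
 M_t:=e^{\beta X_t-\beta^2\langle X\rangle_t/2},\qquad\pi_t:=e^{-n(\overline at-\langle X\rangle_t)},\qquad
 \zeta:=1+\int_0^1\pi\,dM=\pi_1M_1-\int_0^1M\,d\pi .
\]
The process $\pi$ is q.s.\ nonincreasing, so $\zeta\ge0$. Also $\E^\P[\zeta]=1$ for all $\P\in\cP_0$. Being a $G$-It\^o integral plus a constant, $\zeta$ belongs to $L^1_G$. Hence $\xi:=\zeta^{1/q}$ belongs to $L^q_G$, and $\cE[\xi^q]=1$.

Let $\P^t$ have $\ha=\overline a$ on $[0,t]$ and $\ha=\underline a$ afterwards. Under $\P^t$ we have $\pi_s=e^{-n(\overline a-\underline a)(s-t)^+}$. So $\zeta/M_t$ is independent of $\cF_t$, has mean $1$, and has variance at most
\[
 \frac{\beta^2\underline a\,e^{\beta^2\underline a}}{2n(\overline a-\underline a)} .
\]
For $n$ large, depending on $\beta$ but not on $t$, we deduce that $\E^{\P^t}[\xi\,|\,\cF_t]\ge\frac12M_t^{1/q}$.

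The solution $Y$ with terminal value $\xi$ is a $\P^t$-supermartingale, and $\P^t=\overline\P$ on $\cF_t$. Hence $Y_{t-}\ge\frac12M_t^{1/q}$, $\overline\P$-a.s., for every $t\in(0,1]$. With $B$ a standard Brownian motion, this gives
\[
 \E^{\overline\P}\Big[\sup_{t\le1}Y_t^q\Big]\ge2^{-q}\,\E\Big[\sup_{t\le\beta^2\overline a}e^{B_t-t/2}\Big].
\]
The right-hand side tends to $\infty$ with $\beta$, because $\sup_{t\ge0}e^{B_t-t/2}$ exceeds $x\ge1$ with probability $1/x$.

\step2 By Step 1, there are nonnegative $\xi_j$ of norm $1$ in $L^q_G$ whose solutions have suprema of norm at least $4^j$ in $L^q(\overline\P)$. Let $\xi:=\sum_{j\ge1}2^{-j}\xi_j\in L^q_G$. By \eqref{rep}, its solution $Y$ dominates $2^{-j}$ times the solution for $\xi_j$. So $\sup_tY_t\notin L^q(\overline\P)$.

Under $\overline\P$, the variable $Y_0$ is constant, and $0\le Y\le Y+K=Y_0+\int Z\,dX$. If $(\int_0^1|\hs Z|^2dt)^{1/2}$ were in $L^q(\overline\P)$, the Burkholder--Davis--Gundy inequality would give $\sup_tY_t\in L^q(\overline\P)$. If $K_1$ were in $L^q(\overline\P)$, then $Y+K$ would be a martingale of class (D) with terminal value in $L^q(\overline\P)$, and Doob's inequality would give the same contradiction.
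\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp} {\bf (iii)}]
Let $F(y,z,\sigma):=-y$ for $\sigma^2\in[1,2]$, and $F:=\infty$ otherwise. Put
\[
 \tau_0:=\lceil\exp(X_1^4)\rceil,\qquad\tau:=\tau_0\wedge\inf\{j\in\{1,2,\dots\}:\ \langle X\rangle_j<2j\}.
\]
Then $\bc(\tau\ge n)\le\bc(\tau_0\ge n)\to0$, by \eqref{gir}. For each integer $j\ge0$,
\[
 S^j_t:=9+e^{(\langle X\rangle_t-\langle X\rangle_j)/2}\sin(X_t-X_j),\qquad j\le t\le j+1,
\]
is a martingale with values in $[6,12]$ under every $\P\in\cP_0$. Let $\xi:=S^{\tau-1}_\tau$. Define $Y_t:=e^{t-j-1}S^j_t$ for $j\le t<j+1\le\tau$, and $Y:=\xi$ from time $\tau$ on.

On $(j,j+1)$ we have $dY=Y\,dt+Z\,dX$, where
\[
 Z_t=e^{t-j-1}e^{(\langle X\rangle_t-\langle X\rangle_j)/2}\cos(X_t-X_j).
\]
At each integer $j$ with $1\le j<\tau$, the process $Y$ jumps down by at least $6-9/e>2$. It does not jump at $\tau$. So $(Y,Z)$ is a bounded supersolution, and $K$ is the sum of these jumps.

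Given $\P$ and $s$, let $\P'$ follow $\P$ up to a time in $(s,\lfloor s\rfloor+1)$, and have $\ha=1$ afterwards. Then $\tau\le\lfloor s\rfloor+1$ under $\P'$, so $K$ is constant after $s$. Thus \eqref{min} holds, and $(Y,Z)$ is the solution.

Let $\overline\P$ be the measure with $\ha=2$. Under it, $\tau=\tau_0$, which has no finite moment of positive order. We have $K_\tau\ge2(\tau_0-1)$. Moreover, $\int_1^\tau|\hs Z|^2dt$ is a sum of $\tau_0-1$ positive i.i.d.\ variables which are independent of $\tau_0$. Hence neither variable has a finite moment of positive order.
\end{proof}

\end{document}
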